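# The exact range of De Giorgi's theorem for higher order equations with strengthened ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge2$ and $n>mp$, and let $G$ be a doubling convex function with $G(t)/t^{mp}$ non-decreasing. We prove that all quasi-minimizers of $\int |D^mu|^p+G(|Du|)\,dx$ are continuous if and only if
$$\int_1^\infty\Big(\frac{t^p}{G(t)}\Big)^{\frac1{(m-1)p}}dt<\infty .$$
In that case they satisfy a Harnack inequality with an optimal additive term. We then consider $(-\Delta)^mu=\operatorname{div}\mathbf A(x,Du)$, $n>2m$, where $\mathbf A$ is of $q$-Laplace type with measurable coefficients. All solutions are continuous exactly when $q\le \frac{2n}{n-2m+2}$ or $q>2m$. All bounded solutions are continuous exactly when $q\ne2m$. For $m=2$, all non-negative solutions are continuous exactly when $q\le\frac{2n+4}{n-1}$ or $q>4$.

## 1. Introduction and main results

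De Giorgi's theorem [3] does not extend to equations of order $2m\ge4$. The examples of Maz'ya [13] and De Giorgi [4] show that solutions of higher order equations and of systems may be unbounded. Coercivity in $W^{m,p}$ alone gives continuity only in low dimensions, see Frehse [6] and Widman [21].

In 1978 I. V. Skrypnik [17] found a class of higher order equations whose solutions are Hölder continuous in every dimension. Its equations are coercive in $W^{m,p}\cap W^{1,q}$, with
$$q>mp. \tag{1.1}$$
The theory of this class now includes Harnack type theorems, natural growth terms and potential estimates, see [14, 15, 19, 20]. Condition (1.1) is its standing assumption.

Two questions about this assumption have, to our knowledge, not been answered. The first is how much first order coercivity is exactly needed. The second is whether any is needed when the top order operator has constant coefficients, as in
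$$(-\Delta)^mu=\operatorname{div}\mathbf A(x,Du),\qquad \mathbf A(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^q,\quad|\mathbf A(x,\xi)|\le\Lambda|\xi|^{q-1}, \tag{1.2}$$
with $\mathbf A$ a Carathéodory field. Each of the two operators in (1.2), taken alone, has only continuous solutions. The classical counterexamples do not apply, since they need variable top order coefficients. Sobolev's embedding handles small $q$, and (1.1) handles $q>2m$, which leaves an interval of exponents in every dimension $n>2m$. We answer both questions.

**Main Results.** Let $m\ge2$, $p>1$, $n>mp$, and let $\Omega\subset\mathbb R^n$ be open. We use the following conditions on a function $G:[0,\infty)\to[0,\infty)$.

- $(G_1)$ $G$ is convex, vanishes exactly at $0$, and $G(t)/t^q$ is non-increasing for some $q<\infty$.
- $(G_2)$ $G(t)/t^{mp}$ is non-decreasing.

Put $e(u)=|D^mu|^p+G(|Du|)$, and let $X(\Omega)$ be the set of $u\in W^{m,p}_{loc}(\Omega)$ with $e(u)\in L^1_{loc}(\Omega)$.

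**Definition 1.1** (cf. [7]). A function $u\in X(\Omega)$ is a *$Q$-minimizer* of $e$ if, for every compactly supported $\varphi\in X(\Omega)$,
$$\int_{\{\varphi\ne0\}}e(u)\,dx\le Q\int_{\{\varphi\ne0\}}e(u+\varphi)\,dx .$$

This covers the weak solutions $u\in X(\Omega)$ of
$$(-1)^m\operatorname{div}^m\mathbf B=\operatorname{div}\mathbf A,\qquad \mathbf B\cdot D^mu+\mathbf A\cdot Du\ge \frac{e(u)}\Lambda,\quad |\mathbf B|^{p'}+G^*(|\mathbf A|)\le\Lambda e(u), \tag{1.3}$$
where $\mathbf A,\mathbf B$ depend measurably on $x,u,\dots,D^mu$, and $G^*$ is the convex conjugate of $G$. Indeed, testing with $\varphi$ gives
$$\int_{\{\varphi\ne0\}}e(u)\le\Lambda\int_{\{\varphi\ne0\}}\mathbf B\cdot D^m(u+\varphi)+\mathbf A\cdot D(u+\varphi),$$
and Young's inequality concludes.

Under $(G_1)$–$(G_2)$, let $\omega(r)>0$ be the amplitude at which the two terms of $e$ balance on a ball of radius $r$, and let $\mathcal D$ be its Dini integral:
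$$G\Big(\frac{\omega(r)}r\Big)=\Big(\frac{\omega(r)}{r^m}\Big)^p,\qquad \mathcal D(r)=\int_0^r\omega(s)\frac{ds}s .$$
We check in Section 2 that $\mathcal D$ is finite if and only if
$$\int_1^\infty\Big(\frac{t^p}{G(t)}\Big)^{\frac1{(m-1)p}}dt<\infty. \tag{1.4}$$

**Theorem 1.1.** *Assume $(G_1)$, $(G_2)$ and (1.4). Every $Q$-minimizer $u$ has a continuous representative. There are $C,\alpha>0$, depending only on $n,m,p,q,Q$, such that for $B_R(x_0)\Subset\Omega$ and $0<r\le R$*
$$\operatorname*{osc}_{B_r(x_0)}u\le C\Big(\frac rR\Big)^\alpha\operatorname*{osc}_{B_R(x_0)}u+C\int_0^R\min\Big\{1,\Big(\frac rs\Big)^\alpha\Big\}\,\omega(s)\frac{ds}s. \tag{1.5}$$
*If $u\ge0$ and $B_{4r}(x_0)\Subset\Omega$, then*
$$\sup_{B_r(x_0)}u\le C\Big\{\inf_{B_r(x_0)}u+\mathcal D(r)\Big\}. \tag{1.6}$$

**Theorem 1.2.** *Assume $(G_1)$ and $(G_2)$. There is a bounded, measurable, symmetric and uniformly positive definite $M(x)$ such that*
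$$\int_{B_1}\frac1p\big(M(x)D^mv\cdot D^mv\big)^{p/2}+G(|Dv|)\,dx$$
*has a radial local minimizer with $C^{-1}\omega(r)\le r\,u'(r)\le C\omega(r)$. The constant $C$ and the bounds on $M$ depend only on $n,m,p,q$.*

If (1.4) fails, this minimizer is unbounded. If (1.4) holds, the function $u-u(0)$ shows that the additive term in (1.6) is optimal.

A *solution* of (1.2) is a weak solution in $W^{m,2}_{loc}\cap W^{1,q}_{loc}$. In the next statement "all" refers to all $\Lambda$ and all admissible $\mathbf A$.

**Theorem 1.3.** *Let $m\ge2$, $n>2m$ and $1<q<\infty$.*

1. *All solutions of (1.2) are continuous if and only if $q\le\frac{2n}{n-2m+2}$ or $q>2m$.*
2. *All bounded solutions are continuous if and only if $q\ne2m$.*
3. *For $m=2$, all non-negative solutions are continuous if and only if $q\le\frac{2n+4}{n-1}$ or $q>4$.*

*In the positive cases the solutions are locally Hölder continuous. In each negative case the counterexample is a local minimizer of a convex functional*
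$$\int_{B_1}\frac12|D^mv|^2+\frac1q\big(M(x)Dv\cdot Dv\big)^{q/2}dx, \tag{1.7}$$
*with $M$ bounded, symmetric and uniformly positive definite. The counterexamples for 1 and 3 are unbounded.*

The obstacle to De Giorgi's method is that truncations are not admissible test functions. Smooth truncations are admissible, but the errors they produce are negligible only at levels much larger than $\omega(r)$. We show that at such levels $u$ is close to a member of a first order De Giorgi class. Each dyadic scale then costs at most $C\omega(r)$, and (1.4) says that these losses are summable.

For the counterexamples we prescribe $u$, construct a flux, and read off the coefficients, as in Souček [18]. When $q<2m$, the existence of a flux comes down to the inequality $(-1)^m\int\psi^s\psi^{(2m)}<0$ for a suitable $\psi$. This is an instance of the failure of $L^p$-dissipativity for higher order operators, discovered by Langer and Maz'ya [10]. We prove the version that we need.

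**Remark 1.1.** For $G(t)=t^q$, condition (1.4) is (1.1), and we claim no novelty for this threshold among pure powers in the general class (1.3). The equations in [17] also contain intermediate and lower order terms, which we do not treat.

**Structure of the paper.** Section 2 contains an energy estimate and a compactness lemma. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 6 gives examples.

## 2. Auxiliary Results

The *data* are $n,m,p,q,Q$. In Sections 2–4, $C$ denotes constants depending only on the data, and $a\approx b$ means $a/C\le b\le Ca$. We write $(f)_B$ for the mean of $f$ over $B$, and $G'$ for the right derivative.

From $(G_1)$ we have
$$\lambda G(t)\le G(\lambda t)\le\lambda^qG(t)\quad(\lambda\ge1),\qquad G'(a)b\le q\big(G(a)+G(b)\big). \tag{2.1}$$
The Riesz potential estimate and Jensen's inequality give
$$\int_{B_r}G\big(|v-(v)_{B_r}|/r\big)\le C\int_{B_r}G(|Dv|). \tag{2.2}$$
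We also use the standard iteration lemma [8, Lemma 6.1]. If $E\ge0$ is bounded, $\vartheta<1$, and $E(\rho)\le\vartheta E(R)+A(R-\rho)^{-\beta}$ for $\rho_0\le\rho<R\le R_0$, then $E(\rho_0)\le c(\vartheta,\beta)A(R_0-\rho_0)^{-\beta}$.

### 2.1. Radii and levels

Assume $(G_1)$–$(G_2)$ and put $\mu(t)=(t^{mp}/G(t))^{1/((m-1)p)}$. This function is continuous and non-increasing, and $\mu(2t)\approx\mu(t)$. The equation for $\omega$ is solved by $r=\mu(t)/t$, $\omega=\mu(t)$, $0<t<\infty$. Hence $\omega$ is well defined and continuous, and
$$\omega(r)\le\omega(s)\le\frac sr\,\omega(r)\qquad(r\le s). \tag{2.3}$$
The radii $r_i=2^{-i}\mu(2^i)$ satisfy $2\le r_i/r_{i+1}\le C$ and $\omega(r_i)=\mu(2^i)$. So both (1.4) and $\mathcal D<\infty$ are equivalent to $\sum_{i\ge0}\mu(2^i)<\infty$.

If $u$ is a $Q$-minimizer and $a>0$, then $v(y)=(u(x+ry)-c)/a$ is a $Q$-minimizer of $\varepsilon^p|D^mv|^p+\tilde G(|Dv|)$, where
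$$\tilde G(t)=\frac{G(at/r)}{G(a/r)},\qquad\varepsilon=\Big(\frac{\mu(a/r)}a\Big)^{m-1}.$$
Here $\tilde G$ satisfies $(G_1)$–$(G_2)$, $\tilde G(1)=1$, and
$$\varepsilon\le(\omega(r)/a)^{m-1}\qquad\text{if }a\ge\omega(r). \tag{2.4}$$

### 2.2. First order De Giorgi classes

We write $v\in DG_G(B;c)$ if $v\in W^{1,1}(B)$, $G(|Dv|)\in L^1(B)$, and
$$\int_{B_\rho}G(|D(v-k)_\pm|)\le c\int_{B_R}G\Big(\frac{(v-k)_\pm}{R-\rho}\Big)$$
for all $k\in\mathbb R$ and all concentric balls $B_\rho\Subset B_R\Subset B$. The next lemma is the Orlicz version of the theorems of De Giorgi [3] and DiBenedetto–Trudinger [5]. See Lieberman [11, §6] and Mascolo–Papi [12].

**Lemma 2.1.** *Let $G$ satisfy $(G_1)$–$(G_2)$ and let $v\in DG_G(B;c)$. There are $\alpha_0,C_0>0$, depending only on $n,mp,q,c$, such that for $B_R\Subset B$ and $\rho\le R/2$*
$$\operatorname*{osc}_{B_\rho}v\le C_0\Big(\frac\rho R\Big)^{\alpha_0}R\,G^{-1}\big((G(|v|/R))_{B_R}\big).$$
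*If $v\ge0$ and $B_{4\rho}\Subset B$, then $\sup_{B_\rho}v\le C_0\inf_{B_\rho}v$.*

The smoothness required in [11] is obtained by replacing $G$ with the comparable function $\int_0^t\int_0^sG(\tau)\frac{d\tau}\tau\frac{ds}s$.

### 2.3. Energy estimate and compactness

**Lemma 2.2.** *Assume only $(G_1)$, and let $v$ be a $Q$-minimizer of $e_\varepsilon(v)=\varepsilon^p|D^mv|^p+G(|Dv|)$ in $\Omega$. For concentric balls $B_\rho\Subset B_R\Subset\Omega$ and $c\in\mathbb R$,*
$$\int_{B_\rho}e_\varepsilon(v)\le C\int_{B_R}\frac{\varepsilon^p|v-c|^p}{(R-\rho)^{mp}}+G\Big(\frac{|v-c|}{R-\rho}\Big).$$

*Proof.* Let $c=0$, $h=R-\rho$ and $E(\rho)=\int_{B_\rho}e_\varepsilon(v)$. Take $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|D^i\eta|\le Ch^{-i}$ for $i\le m$. Since $e_\varepsilon(v)=0$ a.e. on $\{v=0\}$, the choice $\varphi=-\eta v$ gives $E(\rho)\le Q\int_{B_R\setminus B_\rho}e_\varepsilon((1-\eta)v)$.

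For $0<i<m$ we have the interpolation inequality
$$h^{i-m}\|D^iv\|_{L^p(B_R)}\le\delta\|D^mv\|_{L^p(B_R)}+C_\delta h^{-m}\|v\|_{L^p(B_R)}.$$
With $\delta$ small, Leibniz' rule yields
$$E(\rho)\le C\big(E(R)-E(\rho)\big)+\tfrac12E(R)+C\int_{B_R}\varepsilon^ph^{-mp}|v|^p+G(|v|/h).$$
Add $CE(\rho)$ to both sides, and apply (2.1) and the iteration lemma. ∎

The next lemma controls the errors of a smooth truncation by interpolation between $Du$ and $D^mu$. This device is due to Skrypnik [17].

**Lemma 2.3.** *Let $G_j$ satisfy $(G_1)$–$(G_2)$ with the same $q$, let $G_j(1)=1$, and let $\varepsilon_j\to0^+$. Let $v_j$ be $Q$-minimizers of $e_j(v)=\varepsilon_j^p|D^mv|^p+G_j(|Dv|)$ in a ball $B$, with $\sup_j\int_B(e_j(v_j)+|v_j|)<\infty$. Then, along a subsequence, $G_j\to G_\infty$ locally uniformly, $v_j\to v$ in $L^{mp}(B)$, and*
$$G_j(\lambda(v_j-k)_\pm)\to G_\infty(\lambda(v-k)_\pm)\ \text{ in }L^1(B)\qquad(\lambda>0,\ k\in\mathbb R). \tag{2.5}$$
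*Moreover $v\in DG_{G_\infty}(B;c)$, with $c$ depending only on the data.*

*Proof.* The functions $G_j$ are convex and lie between $\min\{t^{mp},t^q\}$ and $\max\{t^{mp},t^q\}$. So we may assume that $G_j\to G_\infty$ and $G_j^*\to G_\infty^*$ locally uniformly, with $G_\infty$ satisfying $(G_1)$–$(G_2)$. We may also assume that $v_j\to v$ weakly in $W^{1,mp}(B)$, strongly in $L^{mp}(B)$, and a.e.

By (2.1) and (2.2), $G_j(|v_j|)$ is bounded in $W^{1,1}(B)$, hence in $L^{n/(n-1)}(B)$. Vitali's theorem gives (2.5). Using $G_j(|\xi|)\ge b\cdot\xi-G_j^*(|b|)$ with bounded vector fields $b$, we get $G_\infty(|Dv|)\in L^1(B)$ and
$$\int_{B_\rho}G_\infty(|D(v-l)_+|)\le\liminf_jE_j(l,\rho),\qquad E_j(l,\rho):=\int_{B_\rho\cap\{v_j>l\}}e_j(v_j). \tag{2.6}$$

We have $\|Dv_j\|_{L^{mp}}=O(1)$ and $\|D^mv_j\|_{L^p}=O(1/\varepsilon_j)$. The Gagliardo–Nirenberg inequality [16] therefore gives $\|D^iv_j\|_{L^{mp/i}(B)}=O(\varepsilon_j^{-(i-1)/(m-1)})$. Since $\frac{m(i-1)}{i(m-1)}<1$ for $i<m$,
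$$\varepsilon_j\big\||D^iv_j|^{m/i}\big\|_{L^p(B)}\to0\qquad(1\le i\le m-1). \tag{2.7}$$

Fix concentric balls $B_\rho\Subset B_R\Subset B$, take $h,\eta$ as in Lemma 2.2, and fix levels $k<k'<l$. Let $T$ be smooth, with $0\le T'\le1$, $T=0$ on $(-\infty,k']$ and $T'=1$ on $[l,\infty)$. Put $\varphi_j=-\eta T(v_j)$. Since $D^iv_j\in L^{mp/i}$, mollification justifies the chain rule, and $\varphi_j$ is admissible. We have
$$D^m(v_j+\varphi_j)=(1-\eta T'(v_j))D^mv_j+Z_j .$$
Here $Z_j$ is a sum of products $D^{i_0}\eta\;T^{(\nu)}(v_j)\,D^{i_1}v_j\cdots D^{i_\nu}v_j$, with $i_0+\dots+i_\nu=m$ and $1\le i_1,\dots,i_\nu\le m-1$. By Young's inequality,
$$|Z_j|\le c(\eta,T)\Big(1+|v_j|+\sum_{i=1}^{m-1}|D^iv_j|^{m/i}\Big),$$
so $\varepsilon_j\|Z_j\|_{L^p}\to0$ by (2.7).

The set $\{\varphi_j\ne0\}$ contains $B_\rho\cap\{v_j>l\}$, where $\eta T'(v_j)=1$, and is contained in $B_R\cap\{v_j>k'\}$. Quasi-minimality thus gives
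$$E_j(l,\rho)\le C\big(E_j(k',R)-E_j(l,\rho)\big)+C\int_{B_R}G_j\big((v_j-k)_+/h\big)+o(1).$$
Consequently the bounded function $E(\rho)=\sup_{l>k}\limsup_jE_j(l,\rho)$ satisfies
$$E(\rho)\le\frac C{C+1}E(R)+\int_{B_R}G_\infty\Big(\frac{(v-k)_+}{R-\rho}\Big).$$
The iteration lemma removes the first term on the right. Letting $l\downarrow k$ in (2.6), we obtain the required inequality for $(v-k)_+$. The same argument applies to $-v_j$. ∎

## 3. Continuity and the Harnack Inequality: proof of Theorem 1.1

### 3.1. Decay of the oscillation

For $B_r(x)\Subset\Omega$ put $\Phi(x,r)=r\,G^{-1}\big((e(u))_{B_r(x)}\big)$. By (2.1) and the inequalities of Poincaré and Jensen,
$$\Phi(y,\rho)\le(r/\rho)^n\Phi(x,r)\ \text{ if }B_\rho(y)\subset B_r(x),\qquad\big(|u-(u)_{B_r(x)}|\big)_{B_r(x)}\le C\Phi(x,r). \tag{3.1}$$

**Proposition 3.1.** *Assume $(G_1)$–$(G_2)$. There is $\theta\in(0,1/8)$, depending only on the data, such that every $Q$-minimizer satisfies*
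$$\Phi(x,\theta r)\le\tfrac12\Phi(x,r)+C\omega(r).$$

*Proof.* By (3.1) it suffices to find $K$ such that $\Phi(x,r)\ge K\omega(r)$ implies $\Phi(x,\theta r)\le\frac12\Phi(x,r)$. Suppose that for a given $\theta$ there is no such $K$. Rescale a sequence of counterexamples as in §2.1, with $a=\Phi(x,r)$ and $c=(u)_{B_r(x)}$. By (2.4), $\varepsilon_j\to0$, and
$$(e_j(v_j))_{B_1}=1,\qquad(v_j)_{B_1}=0,\qquad(e_j(v_j))_{B_\theta}>G_j\big(1/(2\theta)\big).$$

Let $v$ be the limit given by Lemma 2.3. By (2.2), $\int_{B_1}G_\infty(|v|)\le C$. Lemma 2.1 then gives $|v-v(0)|\le C\theta^{\alpha_0}$ in $B_{2\theta}$. Apply Lemma 2.2 to $v_j$ on $B_\theta\subset B_{2\theta}$ with $c=v(0)$, and pass to the limit with (2.5):
$$G_\infty\big(1/(2\theta)\big)\le C\,G_\infty(C\theta^{\alpha_0-1})\le G_\infty(C_1\theta^{\alpha_0-1}).$$
The constant $C_1$ depends only on the data. This is a contradiction once $C_1\theta^{\alpha_0}<\frac12$. ∎

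*Proof of (1.5).* By (2.3), $\omega(\rho)\le C\int_{\theta\rho}^\rho\omega(s)\frac{ds}s$. Summing Proposition 3.1 over the radii $\theta^ir$ gives
$$\sum_{i\ge0}\Phi(x,\theta^ir)\le2\Phi(x,r)+C\mathcal D(r).$$
By (3.1), the means $(u)_{B_\rho(x)}$ converge as $\rho\to0$ at every $x$. We take the limit as the value $u(x)$. Then $|u(x)-(u)_{B_r(x)}|\le C(\Phi(x,r)+\mathcal D(r))$, and so
$$\operatorname*{osc}_{B_r(x_0)}u\le C\big(\Phi(x_0,2r)+\mathcal D(r)\big). \tag{3.2}$$
In particular $u$ is locally bounded.

Let $a=\operatorname{osc}_{B_R(x_0)}u+\omega(R)$. By (2.4), $a^pR^{-mp}\le G(a/R)$, so Lemma 2.2 gives $\Phi(x_0,R/2)\le Ca$. Put $r_i=\theta^iR/2$ and define $\alpha$ by $\theta^\alpha=\frac12$. Iterating Proposition 3.1,
$$\Phi(x_0,r_i)\le C\Big(\frac{r_i}R\Big)^\alpha\operatorname*{osc}_{B_R(x_0)}u+C\sum_{l=0}^i\Big(\frac{r_i}{r_l}\Big)^\alpha\omega(r_l).$$
For $r\le R/4$, choose $i$ with $r_{i+1}<2r\le r_i$ and use (3.1) and (3.2). This gives (1.5), which is trivial for $r>R/4$. The right side of (1.5) tends to $0$ with $r$ by dominated convergence, so $u$ is continuous. ∎

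### 3.2. Expansion of positivity

In the next lemma it is essential that $H$ does not depend on $K$.

**Lemma 3.1.** *There is $H>1$, depending only on the data, with the following property. For each $K\ge1$ there is $\delta>0$, depending on $K$ and the data, such that if*
$$B_r(x)\Subset\Omega,\qquad0\le u\le Ku(x)\ \text{ in }B_r(x),\qquad\mathcal D(r)\le\delta u(x),$$
*then $u\ge u(x)/H$ in $\overline B_{r/16}(x)$.*

*Proof.* Let $H=2C_0$, where $C_0$ is given by Lemma 2.1 for the constant $c$ of Lemma 2.3. Suppose the claim fails for some $K$ along a sequence $\delta_j\to0$. Rescale with $a=u(x)$, without subtracting a constant. We get $0\le v_j\le K$ in $B_1$, $v_j(0)=1$ and $\min_{\overline B_{1/16}}v_j<1/H$.

By (2.3), $\omega\le\mathcal D$, so $\varepsilon_j\to0$. Lemma 2.2 bounds the energies on $B_{1/2}$, and Lemma 2.3 gives a limit $v\ge0$ there. By (1.5),
$$\operatorname*{osc}_{B_\rho(y)}v_j\le CK\rho^\alpha+C\delta_j\qquad(y\in B_{1/2},\ \rho\le1/4).$$
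Hence the convergence is locally uniform, and $v(0)=1$. Lemma 2.1 gives $v\ge2/H$ on $\overline B_{1/16}$, a contradiction. ∎

*Proof of (1.6).* We use a weighted maximum, as in Krylov–Safonov [9] and in [5]. Choose $\beta$ with $(33/32)^\beta>H$, and let $\delta$ correspond to $K=2^\beta$. Fix $y\in B_r(x_0)$ and put $d(x)=3r-|x-y|$.

Let $x_1$ maximize $d^\beta u$ on $\overline B_{3r}(y)$. We may assume that the maximum is positive, and we put $d_1=d(x_1)$. Since $d\ge r$ on $B_r(x_0)$,
$$\sup_{B_r(x_0)}u\le3^\beta u(x_1),\qquad u\le2^\beta u(x_1)\ \text{ in }B_{d_1/2}(x_1).$$
Suppose $\delta u(x_1)\ge\mathcal D(3r)$. Then Lemma 3.1 gives $u\ge u(x_1)/H$ in $\overline B_{d_1/32}(x_1)$. This ball contains $y$. Otherwise its point nearest to $y$ would have $d=\frac{33}{32}d_1$, contradicting the choice of $x_1$.

So in all cases $u(x_1)\le Hu(y)+\mathcal D(3r)/\delta$. Finally, $\mathcal D(3r)\le3\mathcal D(r)$ by (2.3). ∎

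## 4. Necessity of the Integral Condition: proof of Theorem 1.2

**Lemma 4.1.** *Let $s>1$, and let $\xi,\sigma$ be vectors of a Euclidean space with $\sigma\cdot\xi\ge K^{-1}|\xi|^s$ and $|\sigma|\le K|\xi|^{s-1}$. There is a symmetric $M$, depending measurably on $(\xi,\sigma)$, such that $\sigma$ is the gradient of $\zeta\mapsto\frac1s(M\zeta\cdot\zeta)^{s/2}$ at $\xi$. The eigenvalues of $M$ lie between positive constants depending only on $K$ and $s$.*

*Proof.* If $\xi=0$, take $M=I$. Otherwise let $\hat\xi=\xi/|\xi|$, $b=(\sigma\cdot\xi)^{(1-s)/s}\sigma$ and $M=b\otimes b+I-\hat\xi\otimes\hat\xi$. The bounds on $M$ hold because $|b|$ is bounded above and $b\cdot\hat\xi$ is bounded below by a positive constant. The gradient at $\xi$ is $(b\cdot\xi)^{s-1}b=\sigma$. ∎

From now on $r=|x|$ and $\nu=x/r$.

*The function.* Define
$$z(r)=\frac1{(m-2)!}\int_r^\infty(s-r)^{m-2}\frac{\omega(s)}{s^{m+1}}\,ds,\qquad u(r)=\int_1^rs\,z(s)\,ds .$$
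By (2.3), $z>0$ and $|z^{(i)}|\approx\omega(r)r^{-2-i}$ for $0\le i\le m-1$. Hence $ru'\approx\omega$, and $|D^iu|\le C\omega r^{-i}$ for $1\le i\le m$. Put $\lambda(r)=\omega(r)r^{-m}$. Then $G(|Du|)\approx\lambda^p$, and $u\in X(B_1)$ because $n>mp$.

*Two linear forms.* For a symmetric $m$-tensor $\xi$ put
$$\ell_0\xi=\xi[\nu,\dots,\nu],\qquad\ell_1\xi=\frac{\sum_i\xi[e_i,e_i,\nu,\dots,\nu]-\ell_0\xi}{n-1},\qquad\ell_2=\ell_0-(m-1)\ell_1 .$$
Let $\bar\varphi(r)$ be the spherical mean of a function $\varphi$, and put $\chi_\varphi=(\bar\varphi'/r)^{(m-2)}$. We have $\overline{\Delta\varphi}=\bar\varphi''+(n-1)\bar\varphi'/r$ and $\bar\varphi^{(m)}=r\chi_\varphi'+(m-1)\chi_\varphi$. Therefore
$$\overline{\ell_1D^m\varphi}=\chi_\varphi,\qquad\overline{\ell_2D^m\varphi}=r\chi'_\varphi. \tag{4.1}$$
For the radial function $u$ these identities hold pointwise, with $\chi_u=z^{(m-2)}$. Thus $|D^mu|\approx|\chi_u|\approx r|\chi_u'|\approx\lambda$.

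*The fluxes.* Let $\mathbf A=G'(u')\nu$. Put $b_0=r^nG'(u')$, $b_{i+1}(r)=-\int_0^rb_i$, and $b=b_{m-2}$. Since $b_0\approx r^{n+1-mp}\omega^{p-1}$, we have $|b|\le Cr^{n-1}\lambda^{p-1}$. For $\varphi\in C_c^\infty(B_1)$ the function $\bar\varphi'/r$ is smooth up to $r=0$, and integration by parts gives
$$\int\mathbf A\cdot D\varphi\,dx=|S^{n-1}|\int_0^1b\,\chi_\varphi\,dr .$$
Now set
$$h(r)=\frac1{\chi_u(r)}\int_0^r\big(s^{n-1}|D^mu|^p+b\chi_u\big)ds,\qquad\mathbf B\cdot\xi=r^{1-n}\Big((h'-b)\,\ell_1\xi+\frac hr\,\ell_2\xi\Big).$$
The integrand is at most $Cs^{n-1-mp}\omega(s)^p$ in absolute value. Hence $|h|+r|h'|\le Cr^n\lambda^{p-1}$. In particular $h(0^+)=0$ and $|\mathbf B|\le C|D^mu|^{p-1}$.

By (4.1),
$$\mathbf B\cdot D^mu=r^{1-n}\big((h\chi_u)'-b\chi_u\big)=|D^mu|^p,$$
and
$$\int\mathbf B\cdot D^m\varphi\,dx=|S^{n-1}|\int_0^1\big((h\chi_\varphi)'-b\chi_\varphi\big)dr=-\int\mathbf A\cdot D\varphi\,dx .$$
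By mollification the last identity extends to compactly supported $\varphi\in X(B_1)$. Let $M(x)$ be given by Lemma 4.1 for $(D^mu,\mathbf B)$ and $s=p$. Then $(\mathbf B,\mathbf A)$ is a subgradient of the convex integrand at $(D^mu,Du)$, so $u$ is a local minimizer. ∎

## 5. The Polyharmonic Equation: proof of Theorem 1.3

Here $p=2$ and $G(t)=t^q$, and solutions of (1.2) are $Q$-minimizers. For $q>2m$ they are Hölder continuous by (1.5), since $\omega(r)=r^{(q-2m)/(q-2)}$.

For $q\le2$ we have $|\mathbf A|\le\Lambda(1+|Du|)$. By the Calderón–Zygmund estimates, $Du\in L^s_{loc}$ with $2\le s<\infty$ implies $u\in W^{2m-1,s}_{loc}$. Finitely many applications of this and of Sobolev's embedding give Hölder continuity.

It remains to treat $2<q\le2m$. Put
$$\gamma=\frac{2m-q}{q-2},\qquad\text{so that}\qquad(\gamma+1)q=2\gamma+2m. \tag{5.1}$$
The class (1.2) is invariant under $u\mapsto\rho^\gamma(u(x_0+\rho\,\cdot)-c)$. Moreover
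$$q\le\frac{2n}{n-2m+2}\iff2\gamma+2m\ge n,\qquad\text{and, for }m=2,\quad q\le\frac{2n+4}{n-1}\iff3\gamma+4\ge n. \tag{5.2}$$

### 5.1. Regularity from integrability

**Proposition 5.1.** *Let $2<q<2m$. A solution of (1.2) in $L^{n/\gamma}_{loc}$ belongs to $C^{0,\alpha}_{loc}$ for every $\alpha\in(0,1)$.*

*Proof.* Put
$$\Psi(x,\rho)=\min_c\big(|\rho^\gamma(u-c)|^2+|\rho^\gamma(u-c)|^q\big)_{B_\rho(x)} .$$
Since $u\in L^s_{loc}$ with $s=\max\{q,n/\gamma\}$, Hölder's inequality shows that $\Psi(x,\rho)\to0$ locally uniformly as $\rho\to0$. We claim that, for suitable $\theta\in(0,1/4)$ and $\delta>0$,
$$\Psi(x,\rho)\le\delta\quad\Longrightarrow\quad\Psi(x,\theta\rho)\le\theta^{2\gamma+2\alpha}\Psi(x,\rho).$$
Iteration and Campanato's criterion then finish the proof.

Suppose that no $\delta$ works for a given $\theta$. After scaling we get solutions $u_j$ in $B_1$ with
$$\lambda_j^2:=(|u_j|^2+|u_j|^q)_{B_1}\to0,\qquad\Psi_j(0,\theta)>\theta^{2\gamma+2\alpha}\lambda_j^2 .$$
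By Lemma 2.2, $\int_{B_{1/2}}|D^mu_j|^2+|Du_j|^q\le C\lambda_j^2$. So, along a subsequence, $u_j/\lambda_j\to v$ weakly in $W^{m,2}(B_{1/2})$ and strongly in $L^2(B_{1/2})$. Since
$$\lambda_j^{-1}\|\mathbf A_j(\cdot,Du_j)\|_{L^{q'}(B_{1/2})}\le C\lambda_j^{1-2/q}\to0,$$
the function $v$ is polyharmonic. Hence $|Dv|\le C$ in $B_{1/4}$.

The functions $\lambda_j^{-2/q}u_j$ are bounded in $W^{1,q}(B_{1/2})$ and tend to $0$ in $L^2$. So they tend to $0$ in $L^q(B_{1/2})$. Taking $c=\lambda_jv(0)$, we get $\limsup_j\lambda_j^{-2}\Psi_j(0,\theta)\le C\theta^{2\gamma+2}$. This is a contradiction for small $\theta$. ∎

The proposition gives the positive part of assertion 2. It also gives that of assertion 1, because $W^{m,2}_{loc}\subset L_{loc}^{2n/(n-2m)}\subset L^{n/\gamma}_{loc}$ when $2\gamma+2m\ge n$.

**Lemma 5.1.** *Let $m=2$ and $2<q<4$. Every non-negative solution belongs to $L^{(q+1)n/(n-q)}_{loc}$.*

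By (5.1), this exponent is at least $n/\gamma$ exactly when $3\gamma+4\ge n$. So the lemma gives the positive part of assertion 3. The integrations by parts in its proof are known from the thin film equation [1, 2].

*Proof.* We may assume $u\ge1$. We show that, for $0<b\le1$,
$$u\in L^{q+b}_{loc}\quad\Longrightarrow\quad u^b|Du|^q\in L^1_{loc}. \tag{5.3}$$
Sobolev's embedding for $u^{(q+b)/q}$ then gives $u\in L_{loc}^{(q+b)n/(n-q)}$. Starting from $u\in L^{qn/(n-q)}_{loc}$, we reach $b=1$ in finitely many steps.

Let $f(0)=0$ and $f'(t)=(kt/(k+t))^b$, where $k\ge1$. Then $f'$ is bounded, $f\le tf'$, $0\le tf''\le f'$ and $f'''\le0$. Let $\zeta=\eta^N$, where $0\le\eta\le1$ is a cut-off function and $N$ is large. Constants may depend on $\eta$ and $N$, but not on $k$.

Consider first any smooth $u\ge1$, and evaluate $f$ and its derivatives at $u$. Put
$$J_1=\int\zeta f''\,D^2u\,Du\cdot Du,\qquad J_2=\int\zeta f''\,\Delta u\,|Du|^2 .$$
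Write $\simeq$ for equality up to terms bounded by
$$C\int f'\big(\eta^{N-1}|Du||D^2u|+\eta^{N-2}|Du|^2+\eta^{N-2}u|D^2u|\big).$$
Note that $\int f''|Du|^2Du\cdot D\zeta=-\int f'\operatorname{div}(|Du|^2D\zeta)\simeq0$. Integrating the divergences of $\zeta f''|Du|^2Du$ and of $\zeta f'(D^2u\,Du-\Delta u\,Du)$, we obtain
$$2J_1+J_2+\int\zeta f'''|Du|^4\simeq0,\qquad J_1-J_2+\int\zeta f'\big(|D^2u|^2-(\Delta u)^2\big)\simeq0 .$$
Therefore
$$\int D^2u\cdot D^2(\zeta f)\simeq\int\zeta f'|D^2u|^2+J_1\simeq\frac13\int\zeta\big(2f'|D^2u|^2+f'(\Delta u)^2-f'''|Du|^4\big).$$
By Young's inequality,
$$\int D^2u\cdot D^2(\zeta f)\ge-C\int f'\big(\eta^{N-2}|Du|^2+\eta^{N-4}u^2\big). \tag{5.4}$$

The identity $\int\zeta u^{-2}|Du|^4=\int u^{-1}\operatorname{div}(\zeta|Du|^2Du)$ and the Cauchy–Schwarz inequality bound $|Du|^2/u$ in $L^2_{loc}$ by a local $W^{2,2}$ norm of $u$. Hence, for mollifications $u_j$ of our solution, $\zeta f(u_j)\to\zeta f(u)$ weakly in $W^{2,2}$. So (5.4) holds for the solution, and $\zeta f(u)$ is an admissible test function. It gives
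$$\int\zeta f'|Du|^q\le C\int f'\big(\eta^{N-1}u|Du|^{q-1}+\eta^{N-2}|Du|^2+\eta^{N-4}u^2\big).$$
As $q>2$ and $N$ is large, Young's inequality yields $\int\zeta f'|Du|^q\le C\int_{\operatorname{supp}\eta}u^{q+b}$. Letting $k\to\infty$ proves (5.3). ∎

### 5.2. A one-dimensional lemma

**Lemma 5.2.** *Let $m\ge2$ and $s>1$. There is an odd $\psi\in C_c^\infty(\mathbb R)$, non-negative on $[0,\infty)$, with*
$$I(\psi):=(-1)^m\int_0^\infty\psi^s\psi^{(2m)}dt<0 .$$
*If $s>m/(m-1)$, it can be chosen to vanish near $0$.*

*Proof.* The following three cases cover all pairs $(m,s)$.

*Case $s>m/(m-1)$.* The polynomial $f=t^2(1-t^2)^{m-1}$ is non-negative on $[-1,1]$, and $(-1)^mf^{(2m)}=-(2m)!$. Cut it off smoothly in the two subintervals of length $\ell$ at the ends of $[-1,1]$. These contribute $O(\ell^{(m-1)s-m})$ to the integral, so the integral is negative for small $\ell$. Translate the function into $(0,\infty)$ and extend it oddly.

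*Case $1<s<2$.* Take an odd $\psi_0\in C_c^\infty(\mathbb R)$, non-negative for $t\ge0$, with $\psi_0=t$ on $[0,1]$. For $\phi\in C_c^\infty(0,1)$,
$$\int_0^1(t+\delta\phi)^s(\delta\phi)^{(2m)}=\delta\int_0^1(t^s)^{(2m)}\phi+O(\delta^2),$$
and $(t^s)^{(2m)}\ne0$. So there is $\phi\in C_c^\infty(0,1)$ with $t+\phi\ge0$ and $J:=(-1)^m\int_0^1(t+\phi)^s\phi^{(2m)}<0$. For $\ell<1$, let $\psi$ be odd with $\psi=\psi_0+\ell\phi(t/\ell)$ for $t\ge0$. Then $I(\psi)=I(\psi_0)+\ell^{s+2-2m}J\to-\infty$ as $\ell\to0$.

*Case $m=s=2$.* Integration by parts gives $I(\psi)=2\int_0^\infty\psi(\psi'')^2-\frac23\psi'(0)^3$. Take $\psi=t\,\eta(N^{-1}\log|t|)$, where $\eta\ge0$ is smooth, $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. Then $I(\psi)=O(1/N)-\frac23$. ∎

### 5.3. Singular minimizers

By (5.2), every negative case of Theorem 1.3 has $\gamma\ge0$ and $2\gamma+2m<n$. Put
$$\kappa=n-2m-\gamma>0,\qquad t=x_n/r,\qquad V=e_n-t\nu,\qquad w=(1-t^2)^{(n-3)/2},$$
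$$L\tau=(1-t^2)\tau'-(n-1)t\tau=w^{-1}\big((1-t^2)w\tau\big)' .$$
Then $V=rDt$ is orthogonal to $\nu$, and $|V|^2=1-t^2$. The spherical Laplacian of $g(t)$ is $\Delta_Sg=L(g')$. For $g,a,\tau\in C^\infty[-1,1]$ we have
$$(-\Delta)^m(r^{-\gamma}g)=r^{-\gamma-2m}Pg,\qquad P=\prod_{j=0}^{m-1}\big(-\Delta_S+(\gamma+2j)(n-2-\gamma-2j)\big),$$
and the field
$$\sigma=r^{1-\gamma-2m}(a\nu+\tau V)\qquad\text{satisfies}\qquad\operatorname{div}\sigma=r^{-\gamma-2m}(\kappa a+L\tau).$$

Each function $u$ below satisfies $|D^iu|\le Cr^{-\gamma-i}$ for $1\le i\le m$, and $(-\Delta)^mu=r^{-\gamma-2m}F(t)$ for $x\neq0$. Given $\tau$, we always set
$$a=(F-L\tau)/\kappa,$$
so that $\operatorname{div}\sigma=(-\Delta)^mu$ away from the origin. It suffices to arrange that, for some $K$,
$$\sigma\cdot Du\ge K^{-1}|Du|^q,\qquad|\sigma|\le K|Du|^{q-1}. \tag{5.5}$$
Indeed, $u\in W^{m,2}(B_1)\cap W^{1,q}(B_1)$ by (5.1). Cutting off a test function in $B_\delta$ produces an error $O(\delta^\kappa)$, so the equation holds weakly across the origin. Lemma 4.1 and convexity then show that $u$ is a local minimizer of a functional (1.7).

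**A. An unbounded minimizer for $\frac{2n}{n-2m+2}<q<2m$.** Here $\gamma>0$ and $s:=\kappa/\gamma>1$. Let $\psi$ be given by Lemma 5.2, and put $\psi_\ell(t)=\psi(t/\ell)$. The leading coefficient of $P$ is $(-1)^m(1-t^2)^m$, so
$$\ell^{2m-1}\int_0^1w\,\psi_\ell^s\,P\psi_\ell\,dt\to I(\psi)<0\qquad(\ell\to0).$$
Choose first $\ell$ and then $\delta>0$ small, and put $g=\psi_\ell+\delta t$. This function is odd, $g/t$ is smooth and positive on $[-1,1]$, and
$$h:=-\int_0^1w\,g^sPg\,dt\Big/\int_0^1w\,g^{s-1}dt>0 .$$
Let $u=r^{-\gamma}g(t)$, so that $F=Pg$. Define $\tau$ on $(0,1)$ by
$$(1-t^2)\,w\,g^s\,\tau=\int_0^tw\,g^{s-1}(g\,Pg+h). \tag{5.6}$$

We check that $\tau$ is smooth at both ends. Near $0$ the integrand is $t^{s-1}$ times a smooth even function. So the right side is $t^s$ times a smooth even function. By the choice of $h$, the right side vanishes at $t=1$. Near $1$ it is therefore $(1-t)^{(n-1)/2}$ times a smooth function. Hence $\tau$ extends to a smooth even function on $[-1,1]$.

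Differentiating (5.6), and using parity for $t<0$, we get
$$g\,L\tau+s(1-t^2)\tau g'-g\,Pg=h\qquad\text{on }[-1,1].$$
Since $Du=r^{-\gamma-1}(-\gamma g\nu+g'V)$ and $s\gamma=\kappa$,
$$\sigma\cdot Du=r^{-2\gamma-2m}\big(-\gamma ga+(1-t^2)\tau g'\big)=\frac hs\,r^{-2\gamma-2m}.$$
The function $g$ vanishes only at $t=0$, and $g'(0)>0$. So $r^{\gamma+1}|Du|$ lies between two positive constants, and (5.5) follows from (5.1).

**B. A positive unbounded minimizer for $m=2$ and $\frac{2n+4}{n-1}<q<4$.** By (5.2), $s=\kappa/\gamma>2$, so $\psi$ can be taken to vanish near $0$. Put $g=(\psi_\ell)_++\delta$. This function is smooth and positive, and $\int_{-1}^1wg^sPg<0$ for suitable $\ell,\delta$. Repeat construction A with the lower limit $0$ replaced by $-1$, both in the definition of $h$ and in (5.6). The point $t=-1$ is treated like $t=1$.

**C. A non-negative unbounded minimizer for $q=2m$.** Now $\gamma=0$. Let $u=\log(1/r)+g(t)$. Then $F=c_0+Pg$ for a constant $c_0=c_0(n,m)$.

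Choose a smooth $g_0$ whose only maximum point on $[-1,1]$ is $0$, and which equals $-t^2+\lambda t^{2m}$ near $0$. This is possible for every $\lambda$, because $m\ge2$. Since $P(t^{2m})(0)=(-1)^m(2m)!$, we can fix $\lambda$ with $Pg_0(0)<0$.

Take $g=Ng_0$. As $N\to\infty$, the normalized measures $we^{\kappa g}dt$ concentrate at $0$. So, for large $N$,
$$h:=-\int_{-1}^1we^{\kappa g}F\,dt\Big/\int_{-1}^1we^{\kappa g}dt>0 .$$
Define $\tau$ by $(1-t^2)we^{\kappa g}\tau=\int_{-1}^twe^{\kappa g}(F+h)$. As in A, it is smooth on $[-1,1]$, and
$$L\tau+\kappa(1-t^2)\tau g'-F=h .$$
Since $Du=r^{-1}(-\nu+g'V)$, we get $\sigma\cdot Du=(h/\kappa)r^{-2m}$. This gives (5.5). Adding a constant makes $u$ non-negative in $B_1$.

**D. A bounded discontinuous minimizer for $q=2m$.** Let $u=g(t)$, with $g$ odd and $g'>0$ on $[-1,1]$. Take $\tau=(1-t^2)^{m-1}(g')^{2m-1}$. Then $\sigma\cdot Du=|Du|^{2m}$, and (5.5) holds as soon as
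$$\kappa a=Pg-L\tau=O\big((1-t^2)^m\big). \tag{5.7}$$

Put $y=1-t$. We have $\Delta_Sy^k=k(2k+n-3)y^{k-1}+O(y^k)$. Therefore $Py^{m+i}=c_iy^i+O(y^{i+1})$ with $c_i\ne0$, for every $i\ge0$. Adding a multiple of $y^{m+i}$ to $g$ leaves $g'(1)$ unchanged. It changes $L\tau$ by $O(y^{2m+i-2})$, which is $O(y^{i+1})$.

Start from $g=t$ and add suitable multiples of $y^m,\dots,y^{2m-1}$, in this order. We obtain a polynomial $g_1$ with $g_1'(1)=1$ for which (5.7) holds near $t=1$. Now take a smooth odd $g$ with $g'>0$ on $[-1,1]$ and $g'=g_1'$ near $1$. Since $P1=0$ for $\gamma=0$, (5.7) holds near $1$, and by parity near $-1$.

The function $u$ is bounded, non-constant and homogeneous of degree $0$, so it is discontinuous at the origin.

Constructions A and C prove the negative part of assertion 1, D that of assertion 2, and B and C that of assertion 3. ∎

## 6. Applications of the Main Theorems

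**Example 6.1.** For $G(t)=t^q$ with $q>mp$, inequality (1.6) reads
$$\sup_{B_r}u\le C\Big\{\inf_{B_r}u+r^{\frac{q-mp}{q-p}}\Big\}.$$
It holds for all non-negative quasi-minimizers and all $p>1$. By Theorem 1.2 the exponent is optimal, and the strong minimum principle fails.

**Example 6.2.** Let $G(t)=t^{mp}\log^b(e+t)$ with $b\ge0$, which lies outside the range (1.1). For small $r$, $\omega(r)$ is comparable to $(\log\frac1r)^{-b/((m-1)p)}$. All quasi-minimizers are locally bounded if and only if $b>(m-1)p$. In that case they have the modulus of continuity $(\log\frac1r)^{1-b/((m-1)p)}$, and this modulus is attained.

**Example 6.3.** Consider $\Delta^2u=\operatorname{div}\mathbf A(x,Du)$ in $\mathbb R^5$. Unbounded solutions exist exactly for $\frac{10}3<q\le4$. Non-negative unbounded solutions exist exactly for $\frac72<q\le4$, and bounded discontinuous ones exactly for $q=4$. The minimizer of construction A lies in $L^s$ for every $s<n/\gamma$, so the integrability assumed in Proposition 5.1 is sharp.

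## References

1. F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in *Nonlinear Problems in Applied Mathematics*, SIAM, 1996, 57–65.
2. R. Dal Passo, H. Garcke, G. Grün, On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions, *SIAM J. Math. Anal.* 29 (1998), 321–342.
3. E. De Giorgi, Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari, *Mem. Accad. Sci. Torino* (3) 3 (1957), 25–43.
4. E. De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico, *Boll. Un. Mat. Ital.* (4) 1 (1968), 135–137.
5. E. DiBenedetto, N. S. Trudinger, Harnack inequalities for quasi-minima of variational integrals, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 295–308.
6. J. Frehse, On the boundedness of weak solutions of higher order nonlinear elliptic partial differential equations, *Boll. Un. Mat. Ital.* (4) 3 (1970), 607–627.
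7. M. Giaquinta, E. Giusti, Quasi-minima, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 79–107.
8. E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.
9. N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980), 161–175.
10. M. Langer, V. Maz'ya, On $L^p$-contractivity of semigroups generated by linear partial differential operators, *J. Funct. Anal.* 164 (1999), 73–109.
11. G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations, *Comm. Partial Differential Equations* 16 (1991), 311–361.
12. E. Mascolo, G. Papi, Harnack inequality for minimizers of integral functionals with general growth conditions, *NoDEA* 3 (1996), 231–244.
13. V. G. Maz'ya, Examples of nonregular solutions of quasilinear elliptic equations with analytic coefficients, *Funct. Anal. Appl.* 2 (1968), 230–234.
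14. F. Nicolosi, I. V. Skrypnik, Nirenberg–Gagliardo interpolation inequality and regularity of solutions of nonlinear higher order equations, *Topol. Methods Nonlinear Anal.* 7 (1996), 327–347.
15. F. Nicolosi, I. V. Skrypnik, On Harnack type theorems for nonlinear higher order elliptic equations, *Nonlinear Anal.* 50 (2002), 129–147.
16. L. Nirenberg, On elliptic partial differential equations, *Ann. Scuola Norm. Sup. Pisa* (3) 13 (1959), 115–162.
17. I. V. Skrypnik, Higher order quasilinear elliptic equations with continuous generalized solutions, *Differ. Uravn.* 14 (1978), 1104–1118.
18. J. Souček, Singular solutions to linear elliptic systems, *Comment. Math. Univ. Carolin.* 25 (1984), 273–281.
19. M. V. Voitovych, Hölder continuity of bounded generalized solutions for nonlinear fourth-order elliptic equations with strengthened coercivity and natural growth terms, *Electron. J. Differential Equations* 2017, No. 63, 1–18.
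20. M. V. Voitovych, Pointwise estimates of solutions to $2m$-order quasilinear elliptic equations with $m$-$(p,q)$ growth via Wolff potentials, *Nonlinear Anal.* 181 (2019), 147–179.
21. K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971), 299–308.
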